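\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Pcons}{{\mathcal P}_{cons}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Square divisors of trinomial discriminants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\theta$ be a root of a monic irreducible polynomial with integer coefficients. A prime can divide the index of $\Z[\theta]$ in the ring of integers of $\Q(\theta)$ only if its square divides the discriminant of the polynomial. It is therefore natural to ask, for a given family of polynomials, which prime squares ever divide a discriminant in the family.

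For the trinomials $x^n\pm x^m\pm1$ this question is very concrete. For integers $n>m>0$ and a sign $\ep\in\{-1,1\}$, put
\[
D_\ep(n,m)=n^n+\ep(n-m)^{n-m}m^m.
\]
When $n$ and $m$ are coprime, the discriminant of each of these trinomials is, up to sign, one of the two numbers $D_\pm(n,m)$ (see \cite[Theorem 2]{Swan}). Following Boyd, Martin, and Thom~\cite{BMT}, we drop the coprimality condition and set
\[
\PP_\ep=\{p\text{ prime}\colon p^2\mid D_\ep(n,m)\text{ for some }n>m>0\text{ with }p\nmid m\}.
\]
Thus the factorization $5^5+4^4=3\cdot7^2\cdot23$ shows that $7\in\PP_+$.

Next, let $H_p$ be the group of \emph{nonzero $p$th powers modulo $p^2$}, that is, of the classes $a^p\in\Z/p^2\Z$ with $p\nmid a$. The primes for which two such classes are consecutive form the set
\[
\Pcons=\{p\text{ prime}\colon w-1\in H_p\text{ for some }w\in H_p\}.
\]
For instance, $H_7=\{1,18,19,30,31,48\}$, and so $7\in\Pcons$ as well. The main theorem of~\cite{BMT} (Theorem 1.2 there) says that this is no accident.

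\begin{theorem}[Boyd--Martin--Thom] \label{main}
The three sets $\PP_+$, $\PP_-$, and $\Pcons$ coincide.
\end{theorem}

We give a proof that takes about a page and uses only the binomial theorem, the theorems of Fermat and Euler, and the Chinese remainder theorem. Write $k=n-m$. In one direction, raising $n^n\equiv\pm k^km^m\pmod{p^2}$ to the power $p-1$ turns it into $n^p\equiv k^p+m^p\pmod{p^2}$. In the other, we choose $m$ and $k$ to be \emph{themselves} $p$th powers modulo $p^2$, with sum $1$. Then $n^n\equiv1$, while $m^m$ and $k^k$ are governed by the classes of $m$ and $k$ modulo $p-1$, which remain at our disposal.

The only earlier proof known to us is the original one. It fixes $m$ and translates the divisibility $p^2\mid D_\ep(n,m)$ into an auxiliary congruence $x^j\equiv-\ep(1-x)^m\pmod{p^2}$ and back, and it then solves that congruence by means of a primitive root; see \cite[Lemmas 2.3--2.7, Section 3, and Lemma 5.1]{BMT}. The later work \cite[Section 3]{Craig} builds on the same translation. Our argument needs neither the auxiliary congruence nor a primitive root, and it needs no lemma on how $D_\ep(n,m)$ changes when $n$ or $m$ is shifted.

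The ingredients themselves are not new. The computation in the first direction is a form of the classical relation between Fermat quotients and the Mirimanoff polynomial (see \cite[Section 1]{Grohmann}). That relation also underlies the entropy modulo $p$ of Kontsevich and Leinster~\cite{Leinster}, and similar Fermat quotients occur in McCallum's work on the reduction of Fermat curves (see~\cite{HS}). Prescribing a base and an exponent independently is a standard use of the Chinese remainder theorem; it is applied to $n$ in \cite[Proposition 3.5]{BMT}. The idea of reaching the sign $\ep=1$ through an element of even order is taken from \cite[Lemma 3.7]{BMT}. Our contribution is to observe that the classical relation gives one inclusion at once, and that the choice of $m$ and $k$ above removes all computation from the other.

Section~\ref{prelim} contains two short lemmas, and Section~\ref{proof section} the proof of Theorem~\ref{main}. Section~\ref{refinements} is not needed for that proof. It shows that the method also yields the explicit bijections of~\cite{BMT} and a version of the theorem in which sixth roots of unity are excluded.

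\section{Preliminary lemmas} \label{prelim}

We need one lemma for each direction. Equations between elements of $H_p$ are always understood in the ring $\Z/p^2\Z$.

\begin{lemma} \label{power lemma}
If $p$ is a prime and $u$ is a positive integer with $p\nmid u$, then
\[
(u^u)^{p-1}\equiv1+(u^p-u)\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
Since $p$ divides $u^{p-1}-1$, the binomial theorem gives
\[
(u^u)^{p-1}=\big(1+(u^{p-1}-1)\big)^u\equiv1+u(u^{p-1}-1)\pmod{p^2}. \qedhere
\]
\end{proof}

The second lemma is essentially \cite[Lemma 3.7]{BMT}. Writing its proof symmetrically replaces the three cases there by one identity.

\begin{lemma} \label{sign lemma}
If $p\in\Pcons$, then there are $x,y\in H_p$ and an integer $s\ge1$ such that $x+y=1$ and $x^s=-1$.
\end{lemma}

\begin{proof}
Let $w-1$ and $w$ lie in $H_p$. Both are prime to $p$, so $p$ is odd and $-1=(-1)^p\in H_p$. Hence $(a,b,c)=(1,w-1,-w)$ is a triple of elements of $H_p$ with sum $0$. As $-1$ has order $2$, the three factors in
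\[
\Big({-\frac ac}\Big)\Big({-\frac ba}\Big)\Big({-\frac cb}\Big)=-1
\]
cannot all have odd order. After permuting $a,b,c$ cyclically, we may assume that $x=-a/c$ has even order $2s$. Then $x^s=-1$, because $\pm1$ are the only square roots of $1$ modulo an odd prime power. Finally, $y=-b/c$ satisfies $x+y=1$.
\end{proof}

\section{Passing between consecutive $p$th powers and pairs $(n,m)$} \label{proof section}

We now fix $\ep\in\{-1,1\}$ and show that each of $\PP_\ep$ and $\Pcons$ contains the other.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $p^2\mid D_\ep(n,m)$ with $p\nmid m$. Put $k=n-m$, so that
\begin{equation} \label{start}
n^n\equiv-\ep k^km^m\pmod{p^2}.
\end{equation}
If $p$ divided one of $n$ and $k$, then by~\eqref{start} it would divide both, and hence $m$. So $p$ divides none of $k$, $m$, and $n=k+m$; in particular, $p$ is odd. Raise~\eqref{start} to the even power $p-1$. By Lemma~\ref{power lemma}, and because $p$ divides both $k^p-k$ and $m^p-m$,
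\[
1+n^p-n\equiv(1+k^p-k)(1+m^p-m)\equiv1+k^p+m^p-n\pmod{p^2}.
\]
Thus $n^p\equiv k^p+m^p\pmod{p^2}$. The elements $(n/m)^p$ and $(k/m)^p$ of $H_p$ therefore differ by~$1$, and $p\in\Pcons$.

Now let $p\in\Pcons$, and take $x,y,s$ from Lemma~\ref{sign lemma}. Put $t=s$ if $\ep=1$ and $t=0$ if $\ep=-1$, so that $x^t=-\ep$. By the Chinese remainder theorem, there are positive integers $m$ and $k$ with
\begin{align*}
m&\equiv x\pmod{p^2}, & m&\equiv t\pmod{p-1},\\
k&\equiv y\pmod{p^2}, & k&\equiv0\pmod{p-1}.
\end{align*}
Then $p\nmid m$, and $n=m+k$ satisfies $n>m$ and $n\equiv1\pmod{p^2}$. Since $x$ and $y$ are $p$th powers of units, Euler's theorem gives $x^{p-1}=y^{p-1}=1$. Hence
\[
D_\ep(n,m)\equiv1+\ep y^kx^m\equiv1+\ep x^t\equiv0\pmod{p^2},
\]
and $p\in\PP_\ep$.
\end{proof}

Both halves of the proof are constructive. For $p=7$, for example, we may take $x=31$, $y=19$, $s=3$, and $k=264$. The choices $m=129$ and $m=276$ then show that $49$ divides $D_+(393,129)$ and $D_-(540,276)$.

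\section{Residue classes and sixth roots of unity} \label{refinements}

Theorem~\ref{main} is accompanied in~\cite{BMT} by two finer statements, which we take up in this section. For the first, we repeat the computation above while keeping track of the remainder.

\begin{proposition} \label{criterion}
Let $n>m>0$ and $k=n-m$. If a prime $p$ divides $D_\ep(n,m)$ but not $m$, then
\[
D_\ep(n,m)\equiv n^n(k^p+m^p-n^p)\pmod{p^2}.
\]
\end{proposition}

\begin{proof}
As before, $p$ is odd and $p\nmid nk$. Let $d$ be the class of $D_\ep(n,m)/n^n$ modulo $p^2$. It is a multiple of $p$, so $(1-d)^{p-1}=1+d$. Raising $n^n(1-d)\equiv-\ep k^km^m$ to the power $p-1$ and applying Lemma~\ref{power lemma} gives
\[
1+n^p-n+d\equiv1+k^p+m^p-n\pmod{p^2}. \qedhere
\]
\end{proof}

Recall that $a^p$ modulo $p^2$ depends only on $a$ modulo $p$, by the binomial theorem, and that $a^p\equiv a\pmod p$. Consequently, reduction modulo $p$ is an isomorphism from $H_p$ onto $(\Z/p\Z)^\times$. With this fact we recover \cite[Theorem 3.6]{BMT}.

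\begin{theorem} \label{bijection}
Fix an odd prime $p$, a sign $\ep$, and a positive integer $m$ with $p\nmid m$. For $n>m$, the condition $p^2\mid D_\ep(n,m)$ depends only on $n$ modulo $p(p-1)$. The formulas
\[
x=(1-m/n)^p,\qquad j\equiv m-n\pmod{p-1}
\]
map the classes satisfying this condition bijectively onto the pairs $(x,j)\in H_p\times\Z/(p-1)\Z$ satisfying $x^j=-\ep(1-x)^m$. The inverse is given by $n\equiv m/(1-x)\pmod p$ and $n\equiv m-j\pmod{p-1}$.
\end{theorem}

\begin{proof}
The classes with $n\equiv0$ or $n\equiv m\pmod p$, and the pairs with $x=1$, never satisfy their respective conditions. On the remaining classes and pairs, the stated maps are mutually inverse by the Chinese remainder theorem. So we need only compare the two conditions.

Put $y=(m/n)^p\in H_p$, and note that $y\equiv1-x\pmod p$. Dividing by $n^n$, we see that $p\mid D_\ep(n,m)$ exactly when $x^j\equiv-\ep y^m\pmod p$. Both sides of this congruence lie in $H_p$, so it is equivalent to equality. By Proposition~\ref{criterion}, therefore, $p^2\mid D_\ep(n,m)$ if and only if
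\begin{equation} \label{two conditions}
x^j=-\ep y^m\quad\text{and}\quad x+y=1.
\end{equation}
These equations depend only on $n$ modulo $p(p-1)$, and they imply $x^j=-\ep(1-x)^m$.

Conversely, suppose that $x^j=-\ep(1-x)^m$. Reducing modulo $p$ gives the first equation in~\eqref{two conditions}, and hence $(1-x)^m=y^m$. Writing $1-x=y(1+rp)$, we obtain $1+mrp\equiv1\pmod{p^2}$. Thus $p\mid r$, which is the second equation.
\end{proof}

The other refinement discards the consecutive $p$th powers that come from sixth roots of unity.

\begin{theorem} \label{sporadic}
For a prime $p$ and a sign $\ep$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p^2\mid D_\ep(n,m)$ for some $n>m>0$ with $p\nmid m$ and $p\nmid n^2-mn+m^2$;
\item[(b)] $w-1\in H_p$ for some $w\in H_p$ whose order is not $6$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is a corrected form of \cite[Theorem 4.6]{BMT}, the details of whose proof are omitted there. In the arXiv version of that paper, the last condition in (a) reads $p^2\nmid(n^2-mn+m^2)/\gcd(m,n)^2$. With that wording, $p=7$ would satisfy (a) for $\ep=1$ and $(n,m)=(5,1)$. It does not satisfy (b), since $19$ and $31$ both have order $6$ modulo $49$.
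\end{remark}

\begin{proof}[Proof of Theorem~\ref{sporadic}]
Either condition implies that $p\in\Pcons$. Since $H_2=\{1\}$ and $H_3=\{\pm1\}$, we may assume that $p>3$. An element $w\in H_p$ has the same order as its reduction modulo $p$, so it has order $6$ exactly when $p\mid w^2-w+1$.

The proof of Theorem~\ref{main} constructs $w=(n/m)^p$ from $(n,m)$ in its first half, and $(n,m)$ from $w$ in its second. In both constructions, the triples $(1,w-1,-w)$ and $(m,n-m,-n)$ agree modulo $p$ up to a cyclic permutation and a nonzero scalar. The sums of the squares of their entries are $2(w^2-w+1)$ and $2(n^2-mn+m^2)$, so $p$ divides one of these sums if and only if it divides the other.
\end{proof}

\end{document}
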